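# A short, elementary proof of the phase transition for spiked cross-covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mergny and Zdeborová found the limits of the leading singular values, and of the singular-vector overlaps, of the cross-covariance of two correlated spiked Gaussian matrices. We prove both theorems in full from linear algebra, Slepian's inequality and a chi-square tail bound. The proof uses no free probability, no complex analysis and no prior theorem on random matrices. It covers every fixed rank, all aspect ratios, and the critical and subcritical cases.

## 1. The theorem

Let $n\to\infty$ with $n/p\to\alpha$ and $n/q\to\beta$, where $\alpha,\beta\in(0,\infty)$. Let $X\in\mathbb R^{n\times p}$ and $Y\in\mathbb R^{n\times q}$ be independent, with i.i.d. $N(0,1/p)$ and $N(0,1/q)$ entries. Fix $r$ and numbers $\lambda_k,\mu_k\ge0$, and put

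$$
\tilde X=X+\sum_{k=1}^r\sqrt{\lambda_k}\,u_kv_k^T,\qquad
\tilde Y=Y+\sum_{k=1}^r\sqrt{\mu_k}\,\bar u_k\bar v_k^T,\qquad
\tilde S=\tilde X^T\tilde Y .
$$

The signal vectors are independent of $(X,Y)$. Almost surely, their norms tend to $1$, $\langle u_k,\bar u_k\rangle\to\rho_k\in[-1,1]$, and all other inner products within each of the families $\{u_k,\bar u_k\}_k$, $\{v_k\}_k$, $\{\bar v_k\}_k$ tend to $0$.

For $t>0$ define

$$
\phi(t)=\frac{(1+t)(1+\alpha t)(1+\beta t)}{t},\qquad
Q(t)=-t^2\phi'(t)=1-(\alpha+\beta+\alpha\beta)t^2-2\alpha\beta t^3 .
$$

The polynomial $Q$ has one positive root $\tau$. So $\phi$ decreases strictly on $(0,\tau]$, increases strictly on $[\tau,\infty)$, and tends to infinity at both ends. Set

$$
\varsigma=\sqrt{\phi(\tau)},\qquad b(t)=\sqrt{\phi(\min(t,\tau))},
$$

$$
R_k(t)=(1-\lambda_kt)(1-\mu_kt)-\rho_k^2\lambda_k\mu_k\,t(1+t).
$$

Each $R_k$ has two roots in $(0,\infty]$, where a drop in degree counts as a root at $\infty$ (see Section 5). List all these roots with multiplicity as $t_1\le\dots\le t_{2r}$, and put $t_i=\infty$ for $i>2r$. Let $(\xi_i,\bar\xi_i)$ be any pair of unit left and right singular vectors for the $i$-th largest singular value $\sigma_i(\tilde S)$.

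**Theorem.** *Almost surely, the following hold for every fixed $i\ge1$.*

**(a)** $\sigma_i(\tilde S)\to b(t_i)$.

**(b)** *If $t=t_i<\tau$ occurs only once in the list and is a root of $R_k$, then*

$$
\langle\xi_i,v_k\rangle^2\to\frac{(\mu_kt-1)\,Q(t)}{t(1+t)(1+\beta t)R_k'(t)},\qquad
\langle\bar\xi_i,\bar v_k\rangle^2\to\frac{(\lambda_kt-1)\,Q(t)}{t(1+t)(1+\alpha t)R_k'(t)} .
$$

**(c)** *If $t_i\ge\tau$, then $\langle\xi_i,v_k\rangle\to0$ and $\langle\bar\xi_i,\bar v_k\rangle\to0$ for every $k$.*

This contains Theorems 2.1 and 2.2 of [MZ], in the corrected version of that paper. Their $d_x,d_y,\alpha_x,\alpha_y,\lambda_{x,k},\lambda_{y,k}$ are our $p,q,\alpha,\beta,\lambda_k,\mu_k$, and their $\mathrm r_k^\pm$ are the roots of $R_k$. The simplicity hypothesis in (b) is also theirs. We do not need their assumption that the inner products converge exponentially fast.

## 2. Earlier proofs and what is new

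I know of two earlier proofs.

- **Mergny and Zdeborová [MZ]** perturb $X^TY$ in directions that depend on the noise. They compute five resolvent limits using the Marchenko–Pastur law, $S$-transforms and subordination. They then take the determinant and inverse of a $4\times4$ matrix. The convergence $\|X^TY\|\to\varsigma$ is taken as known.
- **Léger and Chatelain [LC]** treat a more general signal model. They establish deterministic equivalents for the resolvents of $\tilde S\tilde S^T$ and $\tilde S^T\tilde S$, and derive the bulk law, the outliers and the alignments from them.

The contribution here is the proof, which rests on three simplifications.

1. **The edge is a problem about two balls.** Two applications of Slepian's inequality replace the ellipsoids defined by $X$ and $Y$ with Euclidean balls. Cauchy–Schwarz then gives the sharp constant $\varsigma$.
2. **One real scalar equation suffices.** Once the signal rows are split off, the perturbation is independent of the remaining noise. The polynomials $R_k$ come from the trace and determinant of a $2\times2$ matrix. Sylvester's law of inertia counts the outliers, with multiplicity.
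3. **The overlaps need no further matrix calculation.** They come from the ratio $R_k|_{\lambda_k=0}/R_k$. One limit then handles the cases above, at and below the threshold.

Several ingredients are borrowed. The row splitting appears in the appendix of [MZ] on score overlaps, where it is used after the main theorems rather than to prove them. Compressing the resolvent to the range of a perturbation is the method of [BN]. The leave-one-out argument is classical [BS]. The Gaussian processes in Section 3 are Gordon's [G]. Gaussian comparison has recently been used for the edges of other models in [DHL] and [CY].

We quote only two standard inequalities.

**(S) Slepian's inequality** [LT, §3.3]. Let $Z,Z'$ be continuous centred Gaussian processes on a compact metric space. Suppose that they have equal variances and that $\mathbb EZ_aZ_{a'}\ge\mathbb EZ'_aZ'_{a'}$ for all $a,a'$. Then $\mathbb P(\max Z>s)\le\mathbb P(\max Z'>s)$ for all $s$.

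**(C) The chi-square bound.** If $g\sim N(0,I_d)$, $M$ is symmetric with $\|M\|\le1$, and $0<\varepsilon\le1$, then

$$
\mathbb P\big(|g^TMg-\operatorname{tr}M|>\varepsilon d\big)\le2e^{-\varepsilon^2d/8}.
$$

This is Chernoff's bound after diagonalising $M$, since $\mathbb Ee^{s(g_1^2-1)}\le e^{2s^2}$ for $|s|\le1/4$.

Call a sequence of events *negligible* if its probabilities are at most $Ce^{-cn}$ for some $C,c>0$. Write $a_n\approx a_n'$ if $\{|a_n-a_n'|>\varepsilon\}$ is negligible for every $\varepsilon>0$. By Borel–Cantelli, this implies $a_n-a_n'\to0$ almost surely.

Sections 3 and 4 concern the pure noise matrix $S=X^TY$. Their results also apply when a fixed number of rows is removed, since this does not change $\alpha$ or $\beta$.

## 3. The norm of the noise

**Lemma 1.** *For every $s>\varsigma$, the event $\{\|S\|>s\}$ is negligible.*

*Proof.* Let $\gamma\in\mathbb R$, $g\in\mathbb R^n$ and $f\in\mathbb R^p$ have fresh independent $N(0,1/p)$ entries. Fix a compact set $T\subset\mathbb R^n$. For $y\in T$ and unit $a\in\mathbb R^p$, put

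$$
Z_{y,a}=\langle Xa,y\rangle+\gamma|y|,\qquad Z'_{y,a}=\langle g,y\rangle+|y|\langle f,a\rangle .
$$

The covariance of $Z$ minus that of $Z'$ is

$$
p^{-1}\big(|y||y'|-\langle y,y'\rangle\big)\big(1-\langle a,a'\rangle\big)\ge0,
$$

and it vanishes on the diagonal. Also $\max_aZ'_{y,a}=\max_{x\in\mathcal B}\langle x,y\rangle$, where $\mathcal B\subset\mathbb R^n$ is the ball with centre $g$ and radius $|f|$. Since $\gamma\ge0$ with probability $1/2$, independently of $X$, (S) gives

$$
\mathbb P\Big(\max_{|a|=1,\;y\in T}\langle Xa,y\rangle>s\Big)\le2\,\mathbb P\Big(\max_{x\in\mathcal B,\;y\in T}\langle x,y\rangle>s\Big).
$$

Apply this conditionally on $Y$, with $T=\{Y\bar a:|\bar a|=1\}$. Then apply the same inequality to $Y$, conditionally on $\mathcal B$, with $T=\mathcal B$. If $\bar{\mathcal B}$ is the independent ball associated with $Y$, we obtain

$$
\mathbb P(\|S\|>s)\le4\,\mathbb P\Big(\max_{x\in\mathcal B,\;y\in\bar{\mathcal B}}\langle x,y\rangle>s\Big).
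$$

Fix a small $\varepsilon>0$. By (C), outside a negligible event, both radii are within $\varepsilon$ of $1$, and the centres are within $\varepsilon$ of two orthogonal vectors of lengths $\sqrt\alpha$ and $\sqrt\beta$. These errors change the maximum by $O(\varepsilon)$. So it suffices to bound the maximum by $\varsigma$ for the unit balls centred at $(\sqrt\alpha,0,0,\dots)$ and $(0,\sqrt\beta,0,\dots)$.

Write $x=(\sqrt\alpha,0,\dots)+w$ with $|w|\le1$. The maximum over $y$ is $|x|+\sqrt\beta\,w_2$. For any $t>0$, Cauchy–Schwarz and $w_2^2\le1-w_1^2$ give

$$
\begin{aligned}
\big(|x|+\sqrt\beta\,w_2\big)^2
&\le(1+\beta t)\big(|x|^2+w_2^2/t\big)\\
&\le(1+\beta t)\big(1+\alpha+1/t+2\sqrt\alpha\,w_1-w_1^2/t\big)\\
&\le(1+\beta t)\big(1+\alpha+1/t+\alpha t\big)=\phi(t).
\end{aligned}
$$

Take $t=\tau$. ∎

## 4. The resolvent of the noise

For real $z>\varsigma$, let $t=t(z)$ be the solution of $\phi(t)=z^2$ in $(0,\tau)$. Put

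$$
h=\frac{1+\alpha t}{z},\qquad\bar h=\frac{1+\beta t}{z},\qquad\text{so that}\qquad h\bar h=\frac t{1+t}.\tag{1}
$$

Let $H=\begin{pmatrix}0&S\\S^T&0\end{pmatrix}$ and $G=(z-H)^{-1}$. When $\|S\|<z$, the matrix $G$ is positive definite, with blocks

$$
G_{11}=z(z^2-SS^T)^{-1},\qquad G_{12}=(z^2-SS^T)^{-1}S,\qquad G_{22}=z(z^2-S^TS)^{-1}.
$$

Define

$$
m_n(z)=\frac1n\operatorname{tr}(G_{12}S^T)=\frac1n\sum_j\frac{\sigma_j(S)^2}{z^2-\sigma_j(S)^2}.
$$

This sum has at most $n$ nonzero terms.

**Lemma 2.** *Fix $z>\varsigma$. Almost surely $m_n(z)\to t(z)$. Moreover, if the pair $w,w'\in\mathbb R^{p+q}$ is independent of $S$ and has almost surely bounded norms, then almost surely*

$$
w^T\big(G-\operatorname{diag}(hI_p,\bar hI_q)\big)w'\to0 .
$$

*Proof.* Write $S=\sum_{i=1}^nx_iy_i^T$, where $x_i,y_i$ are the rows of $X,Y$. Let $G^{(i)}$ be the resolvent with the $i$-th term removed. By Lemma 1 and a union bound, $G$, all the $G^{(i)}$ and $m_n$ are bounded by a constant outside a negligible event. The block formulas give the exact identities

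$$
h_n:=\frac{\operatorname{tr}G_{11}}p=\frac{1+(n/p)m_n}z,\qquad
\bar h_n:=\frac{\operatorname{tr}G_{22}}q=\frac{1+(n/q)m_n}z .\tag{2}
$$

If $x\sim N(0,I_p/p)$ and $y\sim N(0,I_q/q)$ are independent of each other and of $S$, then (C), applied conditionally on $S$, gives

$$
x^TG_{11}x\approx h_n,\qquad y^TG_{22}y\approx\bar h_n,\qquad x^TG_{12}y\approx0.\tag{3}
$$

*The equation for $m_n$.* Put $\mathbf x=(x_i,0)$ and $\mathbf y=(0,y_i)$. The resolvent identity is

$$
G=G^{(i)}+G^{(i)}(\mathbf x\mathbf y^T+\mathbf y\mathbf x^T)G .
$$

The last term has rank at most two and bounded norm, so it changes normalised block traces by $O(1/n)$. Hence (3) holds for $G^{(i)},x_i,y_i$ with the same $h_n,\bar h_n$, simultaneously for all $i$ by a union bound. The resolvent identity now gives, uniformly in $i$,

$$
\mathbf x^TG\mathbf y\approx h_n\,\mathbf y^TG\mathbf y,\qquad
\mathbf y^TG\mathbf y\approx\bar h_n\,(1+\mathbf x^TG\mathbf y).
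$$

The average of $\mathbf x^TG\mathbf y=x_i^TG_{12}y_i$ over $i$ is exactly $m_n$. Therefore

$$
m_n\approx h_n\bar h_n(1+m_n).
$$

By (2), almost surely every limit point $m\ge0$ of $m_n(z)$ satisfies $z^2m=(1+m)(1+\alpha m)(1+\beta m)$. That is, $m>0$ and $\phi(m)=z^2$.

*The choice of root.* This equation has two solutions $t(z)<\tau<t^*(z)$, and $t^*$ is strictly increasing. But $m_n(z)$ decreases in $z$. Choosing $z'\in(\varsigma,z)$, we get

$$
\limsup m_n(z)\le\limsup m_n(z')\le t^*(z')<t^*(z).
$$

So $m_n(z)\to t(z)$, and hence $h_n\to h$ and $\bar h_n\to\bar h$.

*General vectors.* Since $|x|\approx1$ and $|y|\approx1$, (3) also holds for $x/|x|$ and $y/|y|$. Left and right orthogonal transformations of $S$ preserve its law and do not change $m_n$. So (3) holds for every fixed pair of unit vectors, with the same probability bounds. Conditioning on $w,w'$, rescaling and polarising gives the last claim. ∎

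**Lemma 3.** *Almost surely, $\sigma_j(S)\to\varsigma$ for every fixed $j$.*

*Proof.* Work on the almost sure event where $\limsup\|S\|\le\varsigma$ and $m_n(z)\to t(z)$ for all rational $z>\varsigma$. Suppose that $\sigma_j(S)^2\le\varsigma^2-\delta$ along a subsequence, for some $\delta>0$.

For each fixed $z>\varsigma$, the first $j-1$ terms of $m_n(z)$ contribute $O(1/n)$. The remaining part is a Lipschitz function of $z^2\in[\varsigma^2,\infty)$, with constant $\varsigma^2/\delta^2$. So its limit $t$ is a Lipschitz function of $z^2=\phi(t)$. This contradicts $\phi'(\tau)=0$. ∎

## 5. Singular values: proof of (a)

**Splitting off the signal rows.** Take a polar decomposition

$$
[u_1,\bar u_1,\dots,u_r,\bar u_r]=U\Gamma_n^{1/2},\qquad U^TU=I_{2r},
$$

where $\Gamma_n$ is the Gram matrix of these vectors. Complete $U$ to an orthogonal matrix $[U,U_\perp]$ that depends only on the signals.

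The limit of $\Gamma_n$ is block diagonal with $2\times2$ blocks. Hence $U^Tu_k\to e_k$ and $U^T\bar u_k\to\bar e_k$, where $e_k,\bar e_k$ are unit vectors in the $k$-th coordinate plane of $\mathbb R^{2r}$ and $\langle e_k,\bar e_k\rangle=\rho_k$.

Since $U_\perp^T$ annihilates every $u_k$ and $\bar u_k$,

$$
\tilde S=S+AB^T,\qquad S=(U_\perp^TX)^T(U_\perp^TY),\qquad A=\tilde X^TU,\qquad B=\tilde Y^TU .
$$

By rotation invariance of $X$ and $Y$, this $S$ is a pure noise matrix built from $n-2r$ rows, and it is independent of $A$, $B$ and the signals taken together. From now on $H$ and $G$ refer to this $S$.

We have $A=X^TU+\sum_k\sqrt{\lambda_k}\,v_k(U^Tu_k)^T$. The columns of $X^TU$ are independent $N(0,I_p/p)$ vectors, independent of the signals. By (C), they are asymptotically orthonormal and asymptotically orthogonal to the $v_k$. The same holds for $B$. So, almost surely,

$$
A^TA\to\Sigma:=I+\sum_k\lambda_ke_ke_k^T,\qquad
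B^TB\to\bar\Sigma:=I+\sum_k\mu_k\bar e_k\bar e_k^T,\qquad
A^Tv_k\to\sqrt{\lambda_k}\,e_k.\tag{4}
$$

On the $k$-th plane, $\Sigma\bar\Sigma$ has trace $2+\lambda_k+\mu_k+\rho_k^2\lambda_k\mu_k$ and determinant $(1+\lambda_k)(1+\mu_k)$. Its eigenvalues there are real, because both factors are positive definite. Write them as $1+\ell$ and $1+\ell'$. Then

$$
\ell+\ell'=\lambda_k+\mu_k+\rho_k^2\lambda_k\mu_k,\qquad\ell\ell'=(1-\rho_k^2)\lambda_k\mu_k .
$$

Thus $\ell,\ell'\ge0$ and $R_k(t)=(1-\ell t)(1-\ell't)$. In other words, **the eigenvalues of $\Sigma\bar\Sigma$ are $1+1/t_i$ for $i\le2r$.**

**Counting outliers.** Put

$$
W=\begin{pmatrix}A&0\\0&B\end{pmatrix},\qquad
J=\begin{pmatrix}0&I_{2r}\\I_{2r}&0\end{pmatrix},\qquad
\tilde H=\begin{pmatrix}0&\tilde S\\\tilde S^T&0\end{pmatrix}=H+WJW^T .
$$

The positive eigenvalues of $\tilde H$ are the positive singular values of $\tilde S$. Call $z$ *regular* if it is rational, exceeds $\varsigma$, and differs from every $b(t_i)$. By Lemma 2 and (4), almost surely, for all regular $z$,

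$$
K_n:=W^TGW\to K:=\operatorname{diag}(h\Sigma,\bar h\bar\Sigma).
$$

The characteristic polynomial of $JK$ is $\det(\theta^2I-h\bar h\,\Sigma\bar\Sigma)$. By (1), its roots are $\pm\theta_1,\dots,\pm\theta_{2r}$, where $\theta_i>0$ and, with $t=t(z)$,

$$
1-\theta_i^2=1-\frac t{1+t}\Big(1+\frac1{t_i}\Big)=\frac{1-t/t_i}{1+t}\neq0.\tag{5}
$$

For large $n$ the matrix $G$ is positive definite, so $z-\tilde H$ is congruent to $I-G^{1/2}WJW^TG^{1/2}$. The matrices $G^{1/2}WJW^TG^{1/2}$ and $JK_n$ have the same nonzero eigenvalues, with multiplicity. By Sylvester's law of inertia, the number of singular values of $\tilde S$ above $z$ is therefore the number of eigenvalues of $JK_n$ above $1$. By (5), for large $n$,

$$
\#\{i:\sigma_i(\tilde S)>z\}=\#\{i:t_i<t(z)\}=\#\{i:b(t_i)>z\}.
$$

Regular points are dense in $(\varsigma,\infty)$. This proves (a) when $b(t_i)>\varsigma$, and gives $\limsup\sigma_i(\tilde S)\le\varsigma$ otherwise. Finally, $AB^T$ has rank at most $2r$, so Weyl's inequality and Lemma 3 give $\sigma_i(\tilde S)\ge\sigma_{i+2r}(S)\to\varsigma$. ∎

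## 6. Singular vectors: proof of (b) and (c)

By symmetry between the two channels, it suffices to treat $\omega_n=\langle\xi_i,v_k\rangle^2$. Put

$$
w=(v_k,0),\qquad F_n(z)=w^T(z-\tilde H)^{-1}w .
$$

**The limit of $F_n$.** For regular $z$, Lemma 2 and (4) give $w^TGw\to h$ and $W^TGw\to c:=(h\sqrt{\lambda_k}\,e_k,0)$. By (5),

$$
\det(J-K)=\det J\cdot(1+t)^{-2r}\prod_{j=1}^rR_j(t)\ne0.\tag{6}
$$

Woodbury's formula reads $(z-\tilde H)^{-1}=G+GW(J-K_n)^{-1}W^TG$. Together with the rank-one determinant formula, it gives

$$
F_n(z)\to F(z):=h+c^T(J-K)^{-1}c=h\,\frac{\det(J-K+cc^T/h)}{\det(J-K)} .
$$

But $K-cc^T/h$ is just $K$ with $\lambda_k$ replaced by $0$. So the identity in (6) evaluates both determinants, and

$$
F(z)=h\,\frac{1-\mu_kt}{R_k(t)}.\tag{7}
$$

**Extracting the overlap.** Let $s=b(t_i)$ and $t_0=\min(t_i,\tau)$. Expand $F_n$ in an orthonormal eigenbasis of $\tilde H$ that contains $(\xi_i,\bar\xi_i)/\sqrt2$. This gives

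$$
F_n(z)=\frac{\omega_n}{2\,(z-\sigma_i(\tilde S))}+E_n(z),
$$

where $E_n$ collects the terms of the other eigenvectors.

Choose $\delta>0$ such that distinct values among the $b(t_j)$, $j\ge1$, differ by more than $3\delta$. Fix a regular $z\in(s,s+\delta)$, and let $n$ be large. Eigenvalues below $z$ contribute nonnegative terms to $E_n$. By (a), every eigenvalue above $z$ exceeds $z+\delta$. Hence $E_n(z)\ge-|w|^2/\delta$. In case (b), all the other eigenvalues are at distance at least $\delta$ from $z$, so in fact $|E_n(z)|\le|w|^2/\delta$.

Multiply the expansion by $2(z-\sigma_i(\tilde S))$, let $n\to\infty$, and then let $z\downarrow s$. We obtain

$$
\omega_n\to L\ \text{ in case (b)},\qquad\limsup\omega_n\le L\ \text{ in case (c)},
$$

where $L=\lim_{z\downarrow s}2(z-s)F(z)$. It remains to compute this limit.

We have $2(z-s)\sim(\phi(t)-\phi(t_0))/z$ and $h/z=t/((1+t)(1+\beta t))$. So (7) gives

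$$
L=\frac{t_0}{(1+t_0)(1+\beta t_0)}\;\lim_{t\uparrow t_0}\,\big(\phi(t)-\phi(t_0)\big)\,\frac{1-\mu_kt}{R_k(t)} .
$$

In case (b), $t_0$ is a simple root of $R_k$, so the last limit is $\phi'(t_0)(1-\mu_kt_0)/R_k'(t_0)$. Substituting $\phi'(t_0)=-Q(t_0)/t_0^2$ gives the stated formula.

In case (c), $t_0=\tau$, so $\phi(t)-\phi(\tau)=O((t-\tau)^2)$. On the other hand, $(1-\mu_kt)/R_k(t)$ has at most simple poles. Indeed, if $R_k$ has a finite double root, then $\mu_k>0$ and $R_k\ge0$ everywhere. The definition of $R_k$ gives $R_k(1/\mu_k)\le0$, so the double root is $1/\mu_k$ and one factor cancels. Hence $L=0$, and $\omega_n\to0$. ∎

**Remark.** The counting argument uses only the convergence of $A^TA$ and $B^TB$. So (a) remains true when the Gram matrices of the three signal families have arbitrary deterministic limits, provided the numbers $1+1/t_i$ are defined as the eigenvalues of $(\lim A^TA)(\lim B^TB)$.

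## References

- **[BN]** F. Benaych-Georges and R. R. Nadakuditi, The singular values and vectors of low rank perturbations of large rectangular random matrices, *J. Multivariate Anal.* 111 (2012), 120–135.
- **[BS]** Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.
- **[CY]** B. Collins and Y. Yamagishi, A Sudakov–Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums, arXiv:2606.21137.
- **[DHL]** H. Du, H. Hu and S. Lepsveridze, Optimal spectral algorithms for correlated two-view models in high dimensions, arXiv:2605.19364.
- **[G]** Y. Gordon, Some inequalities for Gaussian processes and applications, *Israel J. Math.* 50 (1985), 265–289.
- **[LC]** V. Léger and F. Chatelain, High-dimensional partial least squares: spectral analysis and fundamental limitations, arXiv:2512.15684.
- **[LT]** M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
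- **[MZ]** P. Mergny and L. Zdeborová, Spectral thresholds in correlated spiked models and fundamental limits of partial least squares, arXiv:2510.17561.
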